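# Capacity of the MIMO Relay Channel with Correlated Noise to Within a Quarter Bit per Antenna

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper studies a Gaussian relay channel with $s$, $r$ and $d$ antennas at the source, relay and destination, a digital relay link, and correlated noise. Ayoughi and Yu determined its capacity to within $\min(r,s)$ bits. We reduce the gap to $\delta\min(s,r,d)$ bits, where $\delta=0.2342\ldots$, by comparing a mixed decoding and compression strategy with a Gaussian form of the strengthened cut-set bound of El Gamal, Gohari and Nair. The constant $\delta$ is the best possible for this pair of bounds. We also show that the largest gap between the cut-set bound and the capacity is exactly $\min(s,r,d)$ bits, and that compress-and-forward becomes optimal as the background noise vanishes when interference fills the relay's signal space but can be nulled by the pooled antennas. Finally, the capacity of the symmetric scalar channel has slope one at zero link rate, while Gaussian signaling gives at most one half. The worst-case loss of Gaussian signaling is therefore linear in $\min(s,r,d)$.

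## I. Introduction

A relay and a receiver that are close together hear much the same interference. A digital link between them can then serve two purposes. The relay can decode part of the message and pass it on, or it can describe its observation so that the receiver can cancel the interference.

Ayoughi and Yu [1] modeled this situation as a multiple-input multiple-output (MIMO) Gaussian relay channel with correlated noise. They proved that optimized compress-and-forward comes within $\min(r,s)$ bits of the capacity. That gap grows with the arrays at the source and the relay, even if the destination has a single antenna. This paper asks how much of it can be removed.

### A. Main Results

Let $k=\min(s,r,d)$, and define

$$
\gamma(\mu)=(1-\mu)\mu^{\mu/(1-\mu)},\qquad
\delta(\mu)=\mu\log_2\frac{1}{1-\gamma(\mu)},\qquad
\delta=\max_{0<\mu<1}\delta(\mu). \tag{1}
$$

Numerically, $\delta=0.2342\ldots$, attained near $\mu=0.31$.

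- A mixed strategy with Gaussian signals achieves the capacity to within $\delta k$ bits, for all channel parameters (Theorem 2). For a single-antenna destination the gap is below a quarter of a bit, whatever $s$ and $r$ are.
- Let $t$ be the dimension of the interference. For generic channels with $r\le t\le r+d-s$, the gap between compress-and-forward and the capacity vanishes with the background noise, uniformly in the link capacity (Theorem 3).
- In the symmetric scalar channel with independent noises, the capacity has slope one at zero link capacity, at every signal-to-noise ratio (Theorem 4).
- The constant $\delta k$ is exact for our two bounds. In the worst case, compress-and-forward is $\min(r,s)$ bits below the capacity and the cut-set bound is $k$ bits above it, so both had to be replaced. A gap independent of $k$ is impossible for the Gaussian mixed strategy (Theorem 5).

We do not determine the capacity exactly.

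### B. Related Works

The cut-set bound, compress-and-forward and the mixed strategy are due to Cover and El Gamal [2]. The mixed strategy for a digital relay link is studied in [3]. Earlier constant-gap results compare an achievable rate with the cut-set bound. Zhou and Yu [4] treat the scalar in-band channel with correlated noise. Jin and Kim [5] obtain $\min(r,s)$ bits for the in-band MIMO channel with independent noises. For the present model, the best gap we know of is that of [1, Theorem 7].

Wu and Özgür [6] showed that the cut-set bound can exceed the capacity by $0.0535$ bit per real dimension, and sharper converses followed [7], [8]. El Gamal, Gohari and Nair [9, Proposition 1] proved a general strengthened bound and evaluated it for single-antenna Gaussian channels. Our upper bound is a Lagrangian form of theirs. To evaluate it for vector channels we use, as they do, the doubling method of Geng and Nair [10], which we combine with a regression characterization of the Gaussian law in the style of [11]. The main new step is in Section IV, where the auxiliary variable of the converse is turned into a coding scheme one dimension at a time.

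Compress-and-forward is known to be optimal for deterministic relay channels [12] and for certain modulo-sum channels [13]. Guo, Draper and Yu [14] recently gave structured codes for perfectly and nearly perfectly correlated noise. The use of parallel copies to rule out sublinear gaps follows Courtade and Özgür [15].

### C. Notation

Logarithms are to base 2. Gaussian vectors are circularly symmetric unless stated otherwise. We write $|A|$ for the determinant, $A^\dagger$ for the conjugate transpose, $\preceq$ for the positive semidefinite order, $h$ for differential entropy and $h_2$ for binary entropy. Throughout, $\nu=1-\mu$.

### D. Organization of the Paper

Section II gives the model and the known bounds. Section III states the upper bound, and Section IV proves the constant gap. Sections V and VI treat strong interference and small link capacity. Section VII determines the worst-case gaps, and Section VIII concludes. The longer proofs are in the appendices.

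## II. Channel Model and Known Bounds

### A. System Model

The relay and the destination receive

$$
Y_R=H_{SR}X+N_R,\qquad Y_D=H_{SD}X+N_D,
$$

where $N_R=H_{TR}X_T+N_1$ and $N_D=H_{TD}X_T+N_2$. The interference $X_T\in\mathbb C^t$ is Gaussian, and $(N_1,N_2)\sim\mathcal{CN}(0,\sigma^2I)$ with $\sigma>0$. These are independent of each other and of the input, and i.i.d. over time. The input has average power at most $P$. The relay sends $C_0$ bits per channel use to the destination, and $C(C_0)$ denotes the capacity.

Write the covariance of $(N_R,N_D)$ as $S_{\rm int}+\sigma^2I$, with blocks $\Sigma_R,\Sigma_{RD},\Sigma_{DR},\Sigma_D$. Let $\Sigma=\Sigma_R-\Sigma_{RD}\Sigma_D^{-1}\Sigma_{DR}$. Then

$$
\Sigma^{-1/2}\left(Y_R-\Sigma_{RD}\Sigma_D^{-1}Y_D\right)=\Gamma X+N_0 \tag{2}
$$

for an $r\times s$ matrix $\Gamma$, where $N_0\sim\mathcal{CN}(0,I)$ is independent of $(X,N_D)$. For $X\sim\mathcal{CN}(0,S)$ with $S\succ0$, the inverse covariances of $X$ given $Y_R$, given $Y_D$, and given both are

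$$
\Lambda_R=S^{-1}+H_{SR}^\dagger\Sigma_R^{-1}H_{SR},\qquad
\Lambda_D=S^{-1}+H_{SD}^\dagger\Sigma_D^{-1}H_{SD},\qquad
\Lambda=\Lambda_D+\Gamma^\dagger\Gamma .
$$

### B. Capacity Upper and Lower Bounds

The cut-set bound $R_{CS}(C_0)$ is the supremum over $\operatorname{tr}S\le P$ of

$$
R_{CS}(C_0;S)=\min\{I(X;Y_R,Y_D),\ I(X;Y_D)+C_0\},\qquad X\sim\mathcal{CN}(0,S).
$$

We use the following case of the mixed strategy [2, Theorem 7]. For any $p(u,x)p(\hat y|u,y_R)$ meeting the power constraint, the rate $R$ is achievable with link capacity $c$, where

$$
R=I(U;Y_R)+I(X;\hat Y,Y_D|U),\qquad
c=\big[I(U;Y_R)-I(U;Y_D)\big]^++I(\hat Y;Y_R|U,Y_D). \tag{3}
$$

Here the source uses superposition coding. The relay decodes the cloud center $U$, sends a bin index for it, and then sends a Wyner–Ziv description $\hat Y$ of its observation.

A *Gaussian mode* is a choice in which $(U,X)$ is jointly Gaussian and $\hat Y=F\Sigma^{-1/2}Y_R+Q$, with independent $Q\sim\mathcal{CN}(0,I)$. The matrix $M=I-(I+F^\dagger F)^{-1}$ ranges over $0\preceq M\prec I$. With $K_U=\operatorname{Cov}(X|U,Y_D)$, equation (2) gives

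$$
I(X;\hat Y|U,Y_D)=\log|I+K_U\Gamma^\dagger M\Gamma|,\qquad
I(\hat Y;Y_R|X,Y_D)=-\log|I-M|. \tag{4}
$$

Let $R_H(C_0)$ be the supremum of the rates obtained by time-sharing Gaussian modes, with average link rate at most $C_0$ and average power at most $P$. Let $R_H(C_0;S)$ be the same supremum when every mode has input covariance $S$.

A single mode with constant $U$ is Gaussian compress-and-forward. Its optimized rates are denoted $R_{CF}(C_0)$ and $R_{CF}(C_0;S)$. The reverse water-filling solution in [1, Section III-C] shows that $R_{CF}(C_0;S)$ is concave in $C_0$.

**Lemma 1.** *Let $\rho$ be either $R_H(\cdot\,;S)$ or $R_{CF}(\cdot\,;S)$, and let $C_0\ge0$. Either $\rho(C_0)\ge R_{CS}(C_0;S)$, or there is $\mu\in(0,1)$ such that every mode allowed in $\rho$ satisfies $R-\mu c+\mu C_0\le\rho(C_0)$.*

*Proof:* The function $\rho$ is concave and nondecreasing, with $\rho(0)\ge I(X;Y_D)$ and $\sup\rho\ge I(X;Y_R,Y_D)$. If $C_0=0$, the first alternative holds. Otherwise take a supergradient $\mu\ge0$ at $C_0$. If $\mu=0$, then $\rho(C_0)=\sup\rho$. If $\mu\ge1$, then $\rho(C_0)\ge\rho(0)+C_0$. Both cases give the first alternative, and $0<\mu<1$ gives the second. ∎

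## III. An Upper Bound with a Gaussian Auxiliary Variable

For $\mu\in(0,1)$ and a Markov chain $V-(X,Y_R)-Y_D$, define

$$
\Phi_\mu(V)=I(X;Y_D)+\nu\big[I(V;Y_R)-I(V;Y_D)\big]-I(V;Y_R|X,Y_D). \tag{5}
$$

Let $X\sim\mathcal{CN}(0,S)$ with $S\succ0$. Let $\Phi^*_\mu(S)$ be the supremum of $\Phi_\mu(V)$ over

$$
V=L_1X+L_2Y_R+Q, \tag{6}
$$

where $Q\sim\mathcal{CN}(0,I)$ is independent noise of any dimension. Set

$$
R_{UB}(C_0;S)=\inf_{0<\mu<1}\{\Phi_\mu^*(S)+\mu C_0\},\qquad
R_{UB}(C_0)=\sup_{S\succ0,\ \operatorname{tr}S\le P}R_{UB}(C_0;S).
$$

**Theorem 1.** *For every $\theta\in(0,1)$,*

$$
C(C_0)\le\sup_{S\succeq(\theta P/s)I,\ \operatorname{tr}S\le P}R_{UB}(C_0;S)+2(r+d)\log\frac1{1-\theta}.
$$

*In particular, $C(C_0)\le R_{UB}(C_0)$.*

*Proof:* See Appendix A. ∎

For $V$ as in (6), expanding $I(V;X,Y_R,Y_D)$ in two ways gives

$$
\Phi_\mu(V)=I(X;Y_D)+\nu I(X;V|Y_D)-\nu I(X;V|Y_R)-\mu I(V;Y_R|X,Y_D). \tag{7}
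$$

The Markov chain implies $I(X;V|Y_D)\le I(X;Y_R|Y_D)+I(X;V|Y_R)$. Hence $\Phi^*_\mu(S)\le\mu I(X;Y_D)+\nu I(X;Y_R,Y_D)$, and

$$
R_{UB}(C_0;S)\le R_{CS}(C_0;S). \tag{8}
$$

The same functional describes the lower bound. For a Gaussian mode, let $c'$ be the link rate in (3) with the positive-part sign removed. The chain rule gives

$$
c'=I(U,\hat Y;Y_R)-I(U,\hat Y;Y_D)=R-I(X;Y_D)+I(\hat Y;Y_R|X,Y_D).
$$

Therefore

$$
\Phi_\mu(U,\hat Y)=R-\mu c'
=\mu I(X;Y_D)+\nu I(U;Y_R)+\nu I(X;\hat Y,Y_D|U)-\mu I(\hat Y;Y_R|X,Y_D). \tag{9}
$$

So $R-\mu c\le\Phi_\mu(U,\hat Y)$, with equality when $I(U;Y_R)\ge I(U;Y_D)$.

The upper and lower bounds thus differ in one respect. A row of (6) may involve both $X$ and $Y_R$, whereas a row of $(U,\hat Y)$ involves only one of them.

## IV. Capacity to Within $\delta\min(s,r,d)$ Bits

Fix $S\succ0$ and $\mu\in(0,1)$. A *description* is a vector $(TX,\ L_1X+L_2Y_R+Q)$, which consists of a noiseless part and noisy rows. A noisy row $a^\dagger X+b^\dagger Y_R+Q_0$ is *mixed* if $a\ne0$ and $b\neq0$. We show that each mixed row can be removed at a cost of $\delta(\mu)$, and that only $k$ rows need to be mixed. Both steps use the chain rule

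$$
\Phi_\mu(W,V)-\Phi_\mu(W)=\nu\big[I(V;Y_R|W)-I(V;Y_D|W)\big]-I(V;Y_R|X,Y_D,W). \tag{10}
$$

### A. Removing One Mixed Row

**Lemma 2.** *Let $V=a^\dagger X+b^\dagger Y_R+Q_0$ be a mixed row of a description $(W,V)$. Then $V$ can be replaced either by the noiseless row $a^\dagger X$, or by a row $\alpha b^\dagger Y_R+Q_0$ with $\alpha>0$, so that $\Phi_\mu$ decreases by at most $\delta(\mu)$.*

*Proof:* If $a^\dagger X$ is a function of the noiseless part of $W$, subtract it from $V$ at no cost. Otherwise the following variances are all positive:

$$
u_D=\operatorname{Var}(a^\dagger X|Y_D,W),\qquad u_R=\operatorname{Var}(a^\dagger X|Y_R,W),
$$

$$
w=\operatorname{Var}(b^\dagger Y_R|Y_D,W),\qquad \beta=\operatorname{Var}(b^\dagger Y_R|X,Y_D,W).
$$

Let $\Delta$, $\Delta_1$ and $\Delta_2$ be the increments (10) for $V$, for $a^\dagger X$ and for $\alpha b^\dagger Y_R+Q_0$, respectively. Then

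$$
2^{\Delta/\nu}=\frac{\operatorname{Var}(V|Y_D,W)}{(1+u_R)(1+\beta)^{1/\nu}},\qquad
2^{\Delta_1/\nu}=\frac{u_D}{u_R},\qquad
2^{\Delta_2/\nu}=\frac{1+\alpha^2w}{(1+\alpha^2\beta)^{1/\nu}}.
$$

Put $\gamma=\gamma(\mu)$ and choose $\alpha^2=(\gamma+\beta)/((1-\gamma)\beta)$, so that $1+\alpha^2\beta=(1+\beta)/(1-\gamma)$.

Given $(Y_D,W)$, the conditional mean $\mathbb E[b^\dagger Y_R|X,Y_D,W]$ has variance $w-\beta$. The law of total variance and the Cauchy–Schwarz inequality give

$$
\begin{aligned}
\operatorname{Var}(V|Y_D,W)&\le1+\beta+\left(\sqrt{u_D}+\sqrt{w-\beta}\right)^2\\
&\le1+\beta+\Big(1+\frac\beta\gamma\Big)u_D+\Big(1+\frac\gamma\beta\Big)(w-\beta)\\
&=\frac{\gamma+\beta}{\gamma}\,u_D+(1-\gamma)(1+\alpha^2w).
\end{aligned}
$$

The weighted arithmetic–geometric mean inequality gives $1+\beta\ge\big(\frac{\gamma+\beta}{\nu}\big)^\nu\big(\frac{1-\gamma}{\mu}\big)^\mu$. Since $\gamma=\nu\mu^{\mu/\nu}$, this reads

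$$
\frac{\gamma+\beta}{\gamma(1+\beta)^{1/\nu}}\le(1-\gamma)^{-\mu/\nu}, \tag{11}
$$

with equality at $\beta=(\nu-\gamma)/\mu$. Combining these relations,

$$
2^{\Delta/\nu}\le(1-\gamma)^{-\mu/\nu}\left[\frac{u_R}{1+u_R}\,2^{\Delta_1/\nu}+\frac1{1+u_R}\,2^{\Delta_2/\nu}\right].
$$

The bracket is a convex combination, so $\Delta\le\delta(\mu)+\max(\Delta_1,\Delta_2)$. ∎

### B. Counting the Mixed Rows

**Lemma 3.** *For every $V$ of the form (6), some Gaussian mode with input covariance $S$ satisfies $R-\mu c\ge\Phi_\mu(V)-k\delta(\mu)$.*

*Proof:* The conditional cross-covariance of $X$ and $Y_D$ given $(Y_R,V)$ is an $s\times d$ matrix. Choose $T$ of rank $(s-d)^+$ that annihilates it from the left. Then $TX$ is independent of $Y_D$ given $(Y_R,V)$, so

$$
I(TX;Y_R|V)=I(TX;Y_R,Y_D|V)\ge I(TX;Y_D|V).
$$

By (10), appending $TX$ to $V$ does not decrease $\Phi_\mu$.

Once $TX$ is present, we may replace $L_1$ by $L_1\Pi$, where $\Pi$ is the orthogonal projection onto $\ker T$. Now $L_1\Pi$ has rank at most $\min(s,d)$, and $L_2$ has rank at most $r$. A unitary change of the noisy rows preserves the law of $Q$, and it can be chosen to leave one of these two matrices with at most $k$ nonzero rows. At most $k$ rows are then mixed.

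Apply Lemma 2 to each mixed row in turn. Collect the rows that involve $Y_R$ in $\hat Y$, and all other rows in $U$. This is a Gaussian mode, and $\Phi_\mu(U,\hat Y)\ge\Phi_\mu(V)-k\delta(\mu)$.

If $I(U;Y_R)\ge I(U;Y_D)$, the claim follows from (9). Otherwise (10) gives

$$
\Phi_\mu(U,\hat Y)-\Phi_\mu(\hat Y)=\nu\big[I(U;Y_R)-I(U;\hat Y,Y_D)\big]<0,
$$

and we use the mode with constant $U$ and the same $\hat Y$. ∎

### C. The Constant Gap

**Theorem 2.** *For all channel parameters and all $C_0\ge0$,*

$$
R_H(C_0)\le C(C_0)\le R_{UB}(C_0)\le R_H(C_0)+\delta\min(s,r,d).
$$

*Moreover, $R_{CS}(C_0)\le R_H(C_0)+\min(s,r,d)$.*

*Proof:* The first two inequalities are (3) and Theorem 1. It suffices to prove the other two for each fixed $S\succ0$. In the first case of Lemma 1, both follow from (8). In the second case, take the $\mu$ given by that lemma. Lemma 3 yields

$$
R_{UB}(C_0;S)\le\Phi_\mu^*(S)+\mu C_0\le R_H(C_0;S)+k\delta(\mu).
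$$

For the cut-set bound, choose $T$ of rank $(s-d)^+$ such that $U=TX$ is independent of $Y_D$ given $Y_R$. Then $I(U;Y_R)=I(U;Y_R,Y_D)\ge I(U;Y_D)$. Let $M$ be $\nu$ times the projection onto $\Gamma(\ker T)$, a subspace of dimension at most $k$. The range of $K_U$ lies in $\ker T$, so (4) gives

$$
I(X;\hat Y|U,Y_D)\ge I(X;Y_R|U,Y_D)+k\log\nu,\qquad I(\hat Y;Y_R|X,Y_D)\le-k\log\mu .
$$

By (9), this mode satisfies

$$
R-\mu c+\mu C_0\ge\mu\big[I(X;Y_D)+C_0\big]+\nu I(X;Y_R,Y_D)-kh_2(\mu)\ge R_{CS}(C_0;S)-k.
$$

Lemma 1 completes the proof. ∎

The inequality $\delta<1/4$ can be checked by a finite computation. Since $\gamma(\mu)\le1-\mu$, we have $\delta(\mu)\le-\mu\log\mu<1/4$ for $\mu\le0.06$. Since $\gamma(\mu)=2^{-h_2(\mu)/\nu}$ is decreasing, a grid of mesh $0.01$ covers the remaining range.

## V. Vanishing Gap Under Strong Interference

Let $H$ be $H_{SR}$ stacked above $H_{SD}$. We now fix everything except $\sigma$ and $C_0$.

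**Theorem 3.** *Suppose that the interference at the relay has nonsingular covariance, and that $Hx$ lies outside the range of $S_{\rm int}$ for every $x\ne0$. Then, as $\sigma\to0$,*

$$
\sup_{C_0\ge0}\big[C(C_0)-R_{CF}(C_0)\big]=O(\sigma^{2/3}).
$$

*Proof:* See Appendix B. ∎

For the random channel matrices of [1], with $X_T$ of full rank, the hypotheses hold almost surely when $r\le t\le r+d-s$. In this regime the relay alone cannot null the interference, but the pooled antennas can. Theorem 3 then sharpens the degrees-of-freedom result of [1] to a characterization of the capacity up to $o(1)$.

## VI. Slope of the Capacity at Zero Link Rate

In [1, Corollary 1], the slope of Gaussian compress-and-forward at $C_0=0$ tends to one exactly when the channel has an asymptotically deterministic component. The capacity can have slope one without any such component.

**Theorem 4.** *Let $Y_R=X+N_1$ and $Y_D=X+N_2$, with $k$ antennas at each node and independent noises of covariance $I$. For every $P>0$,*

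$$
R_H(C_0)\le C(0)+\tfrac12C_0\quad\text{for all }C_0,
\qquad\text{whereas}\qquad
\lim_{C_0\downarrow0}\frac{C(C_0)-C(0)}{C_0}=1 .
$$

*Proof:* Here $\Gamma=I$, $K_U\preceq I$, and $I(U;Y_R)=I(U;Y_D)$ for every $U$. By (4) and (9), each Gaussian mode satisfies

$$
R-\tfrac12c\le I(X;Y_D)+\tfrac12\log\big(|I+M|\,|I-M|\big)\le k\log\Big(1+\frac{\operatorname{tr}S}{k}\Big).
$$

Averaging over modes proves the first claim.

The cut-set bound shows that the slope is at most one. For the reverse inequality we may take $k=1$, since the antennas can be used separately.

For large real $a$, let $X=0$ with probability $\pi_0=e^{-a^2+a}$, and $X=a$ otherwise. Let $B$ be the indicator of $\operatorname{Re}Y_R<0$. Since $\Pr(B=1|X=a)\le e^{-a^2}$,

$$
H(B|X)\le\pi_0+h_2(e^{-a^2})=(1+o(1))\pi_0 .
$$

If $\operatorname{Re}y\ge1$, then

$$
\Pr(X=0|Y_D=y)\le\frac{\pi_0}{1-\pi_0}\,e^{a^2-2a}=\frac{e^{-a}}{1-\pi_0}.
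$$

Hence $\Pr(B=1|Y_D=y)\le e^{-a}$ for large $a$. The event $\{X=0,\ B=1,\ \operatorname{Re}Y_D\ge1\}$ therefore contributes

$$
H(B|Y_D)\ge\tfrac12\pi_0\Pr(\operatorname{Re}N_2\ge1)\,a\log e .
$$

Thus, given $\epsilon>0$, we have $H(B|X)<\epsilon H(B|Y_D)$ for large $a$. By continuity, this strict inequality persists when the two atoms are spread uniformly over sufficiently small disks. Call the resulting law $\pi$.

The density of $\pi$ is bounded and has compact support. For small $\eta>0$ we can therefore write $\mathcal{CN}(0,P)=\eta\pi+(1-\eta)\pi'$, with $\pi'$ a probability law. Let $X\sim\mathcal{CN}(0,P)$, let $U\in\{0,1\}$ indicate the component $\pi$, and let $\hat Y=UB$. Because $I(U;Y_R)=I(U;Y_D)$, equation (3) gives

$$
c=\eta H_\pi(B|Y_D)>0,\qquad
R=\log(1+P)+\eta\big[H_\pi(B|Y_D)-H_\pi(B|X)\big]\ge C(0)+(1-\epsilon)c .
$$

Time-sharing with direct transmission gives $C(C_0)\ge C(0)+(1-\epsilon)C_0$ for all $C_0\le c$. ∎

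## VII. Worst-Case Gaps

**Theorem 5.** *Fix $s,r,d\ge1$, and take suprema over $C_0$ and all other channel parameters, including $t$. Then:*

*(a) $\sup\,(C-R_{CF})=\min(r,s)$.*

*(b) $\sup\,(R_{CS}-C)=\min(s,r,d)$.*

*(c) $\sup\,(R_{UB}-R_H)=\delta\min(s,r,d)$.*

*(d) $\delta_0\min(s,r,d)\le\sup\,(C-R_H)\le\delta\min(s,r,d)$, for an absolute constant $\delta_0>0$.*

*Proof:* See Appendix C. ∎

Part (b) concerns all coding schemes: no comparison with the cut-set bound can give a gap below $k$. The proof of (c) also shows that the bound of [9, Proposition 1], with arbitrary auxiliary variables, cannot certify a gap below $\delta k$ for $R_H$.

## VIII. Conclusion

Letting the relay decode some signal dimensions and compress the rest achieves the capacity of the MIMO relay channel with correlated noise to within $\delta\min(s,r,d)$ bits. The proof converts at most $\min(s,r,d)$ rows of the converse's auxiliary variable into decoded or compressed rows, at a cost of at most $\delta$ bits each.

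Linear growth in $\min(s,r,d)$ is unavoidable for the Gaussian mixed strategy, and a smaller constant would require a stronger converse or a different scheme. The exact capacity and the best constant in Theorem 5(d) remain open. We also give no complexity bound for optimizing $R_H$.

## Appendix A: Proof of Theorem 1

Let $\xi=(X,Y_R)$. Regressing $N_D$ on $N_R$ gives $Y_D=A\xi+N'$. Here $A$ is a fixed matrix, and $N'$ is Gaussian, has nonsingular covariance, and is independent of $\xi$.

We now allow $\xi$ to have an arbitrary law, and we define $Y_D$ by this equation. Set

$$
f(\xi)=\nu h(Y_D)-\nu h(Y_R)+h(Y_R|X,Y_D)=\nu h(Y_D)+\mu h(Y_R)-I(Y_R;X,Y_D).
$$

The same formula defines $f$ for blocks of letters. We write $f(\xi|J)$ for the average over conditional laws, and $f(K)$ for the value at $\mathcal{CN}(0,K)$.

For $\epsilon>0$, let $f_\epsilon(\xi)=f(\xi+G)$, with independent $G\sim\mathcal{CN}(0,\epsilon I)$. Put $(Z_X,Z_R)=\xi+G$ and $Z_D=A(\xi+G)+N'$, so that

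$$
f_\epsilon(\xi)=\nu h(Z_D)-\nu h(Z_R)+h(Z_R|Z_X,Z_D).
$$

The vector $Z=(Z_X,Z_R,Z_D)$ is a linear function of $\xi$ plus nonsingular Gaussian noise.

**Lemma 4.** *Let $K_1\succ0$. Suppose $\frac1n\sum_i\mathbb E\,\xi_i\xi_i^\dagger\preceq K_1$, that $J$ takes finitely many values, and that $(\xi^n,J)$ is independent of $(G^n,N'^n)$. Then*

$$
f_\epsilon(\xi^n|J)\le n\max_{0\preceq K\preceq K_1}f_\epsilon(K).
$$

*Proof:* For $\Omega\succ0$, let $\Psi(\xi)=f_\epsilon(\xi)-\mathbb E\,\xi^\dagger\Omega\xi$, with the quadratic term summed over letters in a block. Let $\psi(\Omega)$ be the supremum of $\Psi$ over single-letter laws with finite second moment.

*1) Existence of a maximizer.* We have $f_\epsilon\le\nu h(Z_D)+\mu h(Z_R)$, which grows only logarithmically in $\mathbb E\|\xi\|^2$. A maximizing sequence therefore has bounded second moments and a weakly convergent subsequence.

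Along this subsequence, the entropy of each subvector of $Z$ converges. Indeed, the densities are uniformly bounded and converge pointwise, and the moment bound controls the tails (see also [10]). The quadratic cost is lower semicontinuous, so the supremum is attained. Since $f_\epsilon$ is translation invariant, every maximizer has mean zero.

*2) Subadditivity.* For two blocks $\xi$ and $\xi'$,

$$
h(Z_D,Z_D')-h(Z_R,Z_R')=\big[h(Z_D|Z_D')-h(Z_R|Z_D')\big]+\big[h(Z_D'|Z_R)-h(Z_R'|Z_R)\big],
$$

$$
h(Z_R,Z_R'|Z_X,Z_D,Z_X',Z_D')\le h(Z_R|Z_X,Z_D,Z_D')+h(Z_R'|Z_X',Z_D',Z_R).
$$

The noises in the two blocks are independent, so

$$
\Psi(\xi,\xi')\le\Psi(\xi|Z_D')+\Psi(\xi'|Z_R). \tag{12}
$$

By induction, $\Psi(\xi^n)\le n\psi(\Omega)$. Applying this for each value of $J$ gives

$$
f_\epsilon(\xi^n|J)\le n\big[\psi(\Omega)+\operatorname{tr}\Omega K_1\big]. \tag{13}
$$

*3) Gaussian maximizers.* Let $\xi^{(1)}$ and $\xi^{(2)}$ be independent maximizers. For $a,b>0$ with $a^2+b^2=1$, set

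$$
\xi=a\xi^{(1)}+b\xi^{(2)},\qquad \xi'=-b\xi^{(1)}+a\xi^{(2)}.
$$

This rotation preserves the noise law, the joint entropies and the quadratic cost. Hence $\Psi(\xi,\xi')=2\psi(\Omega)$. By (12), almost every conditional law of $\xi'$ given $Z_R$ is a maximizer, and so $\mathbb E[\xi'|Z_R]=0$.

View the $Y_R$-part of $\xi^{(j)}$ as a vector in $\mathbb R^{2r}$, with characteristic function $\varphi_j$ and real covariance $D_j$. Take the expectation of $Y_R'e^{i\omega^{\mathsf T}Z_R}$ and cancel the characteristic function of the Gaussian noise. This gives

$$
-b\,\nabla\varphi_1(a\omega)\,\varphi_2(b\omega)+a\,\varphi_1(a\omega)\,\nabla\varphi_2(b\omega)=0 .
$$

Divide by $b$ and let $b\to0$. We obtain $\nabla\varphi_1(\omega)=-\varphi_1(\omega)D_2\omega$, so $\varphi_1(\omega)=\exp(-\omega^{\mathsf T}D_2\omega/2)$.

Thus all maximizers have one and the same Gaussian $Y_R$-marginal. It is circularly symmetric, because phase rotations of a maximizer are maximizers.

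Replacing a maximizer by the circularly symmetric Gaussian of the same covariance preserves $h(Z_R)$. It does not decrease $h(Z_D)$ or $h(Z_R|Z_X,Z_D)$. Therefore

$$
\psi(\Omega)=\max_{K\succeq0}\{f_\epsilon(K)-\operatorname{tr}\Omega K\}.
$$

The set $\mathcal K(\Omega)$ of maximizing matrices is compact. It is also convex, because its members share their $Y_R$-block and $f_\epsilon(K)$ is concave when that block is fixed.

*4) The covariance constraint.* Fix $\eta>0$. The convex function $\psi(\Omega)+\operatorname{tr}\Omega K_1$ attains its minimum over $\Omega\succeq\eta I$ at some $\Omega^*$, since $\psi\ge f_\epsilon(0)$ and $K_1\succ0$.

Near $\Omega^*$, the maximum defining $\psi$ can be restricted to a fixed compact set. By Danskin's theorem, the subdifferential of $\psi$ at $\Omega^*$ is the convex hull of $-\mathcal K(\Omega^*)$, which is $-\mathcal K(\Omega^*)$ itself. So some $K\in\mathcal K(\Omega^*)$ satisfies

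$$
\operatorname{tr}\big[(K_1-K)(\Omega-\Omega^*)\big]\ge0\qquad\text{for all }\Omega\succeq\eta I .
$$

This forces $K\preceq K_1$. Taking $\Omega=\eta I$ gives $\operatorname{tr}\Omega^*(K_1-K)\le\eta\operatorname{tr}K_1$. Hence

$$
\psi(\Omega^*)+\operatorname{tr}\Omega^*K_1\le f_\epsilon(K)+\eta\operatorname{tr}K_1 .
$$

Substitute this in (13) and let $\eta\to0$. ∎

We now prove the theorem. Consider a code of length $n$ and rate $R$, with relay message $J$. Let $S=\frac1n\sum_i\mathbb EX_iX_i^\dagger$. Since $J$ is a function of $Y_R^n$,

$$
I(J;Y_R^n)-I(J;Y_D^n)=H(J|Y_D^n)\le nC_0,
$$

$$
I(X^n;J|Y_D^n)=H(J|Y_D^n)-I(J;Y_R^n|X^n,Y_D^n).
$$

By Fano's inequality, $n(R-\mu C_0)-o(n)$ is at most the $n$-letter version of (5) with $V=J$. The $o(n)$ term does not depend on $\mu$. Written in entropies, this is

$$
n(R-\mu C_0)-o(n)\le\mu h(Y_D^n)+\nu h(Y_R^n)-nh(N_R,N_D)+f(\xi^n|J). \tag{14}
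$$

Adding $G=(G_X,G_R)$ does not decrease $h(Y_D)$ or $h(Y_R)$. Also,

$$
\begin{aligned}
I(Z_R;Z_X,Z_D)&\le I(Y_R,G_R;X,G_X,Z_D)\\
&\le I(Y_R;X,Z_D)+I(G_X;\xi,Z_D)+I(G_R;\xi,Z_D|G_X)\\
&\le I(Y_R;X,Y_D)+I(G;AG+N').
\end{aligned}
$$

The same holds for blocks, conditionally on $J$. Thus $f(\xi^n|J)\le f_\epsilon(\xi^n|J)+n\zeta_\epsilon$, where $\zeta_\epsilon=I(G;AG+N')\to0$ as $\epsilon\to0$.

Let $K_0(S)$ be the covariance of $(X,Y_R)$ in the relay channel with input covariance $S$. It is affine in $S$, and positive definite when $S\succ0$. Apply Lemma 4 with $K_1=K_0(S)+\epsilon I$, and note that $f_\epsilon(K)=f(K+\epsilon I)$. We obtain a matrix $\tilde K$ with

$$
0\prec\tilde K\preceq K_0(S)+2\epsilon I,\qquad f(\xi^n|J)\le n\big[f(\tilde K)+\zeta_\epsilon\big].
$$

Put $S'=(1-\theta)S+(\theta P/s)I$, $K'=(1-\theta)\tilde K$ and $\tau=-\log(1-\theta)$. If $\epsilon$ is small enough that $2\epsilon I\preceq\theta K_0((P/s)I)$, then $K'\preceq K_0(S')$.

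Scaling by $1-\theta$ lowers the covariance of $Y_D$, and the conditional covariance of $Y_R$ given $(X,Y_D)$, by at most that factor. It increases $-h(Y_R)$. Hence $f(\tilde K)\le f(K')+(r+d)\tau$.

Likewise, since $S'\succeq(1-\theta)S$, the quantity $\frac1n[\mu h(Y_D^n)+\nu h(Y_R^n)]$ exceeds its value for the input $\mathcal{CN}(0,S')$ by at most $(r+d)\tau$.

For this Gaussian input, take $V=L\xi+Q$ with $L^\dagger L=K'^{-1}-K_0(S')^{-1}$. Then $V$ has the form (6) and $\operatorname{Cov}(\xi|V)=K'$. Therefore

$$
\Phi_\mu(V)=\mu h(Y_D)+\nu h(Y_R)-h(N_R,N_D)+f(K').
$$

Comparing with (14) and letting $\epsilon\to0$ gives

$$
R-o(1)\le\Phi^*_\mu(S')+\mu C_0+2(r+d)\tau .
$$

The matrix $S'$ does not depend on $\mu$, and it satisfies the constraints in the theorem. Take the infimum over $\mu$, and then let $n\to\infty$. ∎

## Appendix B: Proof of Theorem 3

For $V$ as in (6), put $F=L_2\Sigma^{1/2}$ and $\bar M=(I+F^\dagger F)^{-1}$. By (2) and (7),

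$$
\Phi_\mu(V)=I(X;Y_D)+\nu\log\frac{|\Lambda_V|}{|\Lambda_D|}-\nu\log|I+\Lambda_R^{-1}L_1^\dagger L_1|+\mu\log|\bar M|, \tag{15}
$$

where $\Lambda_V=\Lambda_D+(L_1+F\Gamma)^\dagger(I+FF^\dagger)^{-1}(L_1+F\Gamma)$.

Suppose that $\Lambda_R\preceq\kappa^2\Lambda$ for some $\kappa\in(0,1)$. We use the identities

$$
(I+FF^\dagger)^{-1}F=F\bar M,\qquad F^\dagger F\bar M=I-\bar M,\qquad (I+FF^\dagger)^{-1}+F\bar MF^\dagger=I .
$$

The two cross terms in $\Lambda_V$ sum to at most $\kappa\Gamma^\dagger\bar M\Gamma+\kappa^{-1}L_1^\dagger F\bar MF^\dagger L_1$. Hence

$$
\Lambda_V\preceq\Lambda'+\kappa^{-1}L_1^\dagger L_1,\qquad
\Lambda'=\Lambda_D+\Gamma^\dagger M'\Gamma,\qquad M'=I-(1-\kappa)\bar M .
$$

Since $M'\succeq\kappa I$, we have $\Lambda'\succeq\kappa\Lambda\succeq\kappa^{-1}\Lambda_R$. It follows that $|\Lambda_V|\le|\Lambda'|\,|I+\Lambda_R^{-1}L_1^\dagger L_1|$.

Let $(R,c)$ be the compress-and-forward mode with matrix $M'$. By (4), (9) and (15),

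$$
\Phi_\mu(V)\le R-\mu c-\mu r\log(1-\kappa).
$$

Lemma 1 and (8) now give, for all $C_0$,

$$
R_{UB}(C_0;S)\le R_{CF}(C_0;S)-r\log(1-\kappa). \tag{16}
$$

Apply Theorem 1 with $\theta=\sigma^{2/3}$. By the first hypothesis, $\Sigma_R^{-1}$ stays bounded. So $\|\Lambda_R\|=O(\sigma^{-2/3})$, uniformly over $S\succeq(\theta P/s)I$.

Let $\Pi$ be the projection onto $\ker S_{\rm int}$. Then

$$
\Lambda\succeq H^\dagger(S_{\rm int}+\sigma^2I)^{-1}H\succeq\sigma^{-2}H^\dagger\Pi H ,
$$

and $H^\dagger\Pi H\succ0$ by the second hypothesis. Thus (16) holds with $\kappa=O(\sigma^{2/3})$. The error term in Theorem 1 is of the same order. ∎

## Appendix C: Proof of Theorem 5

The upper bounds follow from [1, Theorem 7] for (a), and from Theorem 2 for (b), (c) and (d).

For the lower bounds we use $j$ active antennas at each node concerned, and write $p=P/j$. The remaining antennas have zero gains. They carry only independent noise and do not affect the estimates below. Where $S\succ0$ is required, unused inputs are given vanishing power.

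In (a), (b) and (c) we have $H_{SD}=0$ and $\Gamma=\sqrt g\,I$, with $g\to\infty$ as $\sigma\to0$. Since $M(I-M)\preceq I/4$, a compress-and-forward mode satisfies

$$
R-\tfrac12c=\tfrac12\log\big(|I+gSM|\,|I-M|\big)\le\tfrac12\log|I+gS\,M(I-M)|\le\tfrac j2\log\Big(1+\frac{gp}4\Big).
$$

At $C_0=j\log(1+gp)$ this gives

$$
R_{CF}(C_0)\le C_0-j+o(1),\qquad R_{CS}(C_0)=C_0. \tag{17}
$$

**(a)** Take $j=\min(r,s)$, $Y_R=X+N_1$ and $Y_D=N_2$. Decoding at the relay achieves the rate $C_0$, so (17) proves the claim.

**(b)** Take $j=k$ and

$$
Y_R=X+X_T+N_1,\qquad Y_D=X_T+N_2, \tag{18}
$$

with $X_T\sim\mathcal{CN}(0,I)$. The hypotheses of Theorem 3 hold for the active antennas. Hence $C(C_0)=R_{CF}(C_0)+o(1)$, and (17) proves the claim.

**(c)** Fix $\mu\in(0,1)$ and let $\gamma=\gamma(\mu)$. Use (18) with $j=k$ and $X_T\sim\mathcal{CN}(0,q\sigma^2I)$, where $q>0$ solves $(1+2q)/(1+q)^2=\gamma$. Then

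$$
g=\frac{1+q}{(1+2q)\sigma^2},\qquad \Sigma_R^{-1}=\gamma gI .
$$

Here $Y_D$ is independent of $(U,X)$. By (4) and (9), every Gaussian mode satisfies

$$
R-\mu c\le\nu\log|I+\gamma gS|+\nu\log\frac{|I+gK_UM|}{|I+\gamma gK_U|}+\mu\log|I-M| .
$$

Let $m_i$ be the eigenvalues of $M$. Let $M_+$ have the same eigenvectors, with eigenvalues $\max(1,m_i/\gamma)$. Since $M\preceq\gamma M_+$ and $M_+\succeq I$,

$$
|I+gK_UM|\le|M_+^{-1}+\gamma gK_U|\,|M_+|\le|I+\gamma gK_U|\,|M_+| .
$$

For every $m\in(0,1)$ we have $\nu\log(m/\gamma)+\mu\log(1-m)\le-h_2(\mu)-\nu\log\gamma=0$. Therefore $\nu\log|M_+|+\mu\log|I-M|\le0$. Averaging over modes gives, for all $C_0$,

$$
R_H(C_0)\le\mu C_0+\nu k\log(1+\gamma gp). \tag{19}
$$

In (15), take $S=pI$, $F=\sqrt\beta\,I$ and $L_1=\gamma\sqrt{g/\beta}\,I$, with $\beta=(\nu-\gamma)/\mu>0$. As $g\to\infty$,

$$
\frac{\Phi_\mu(V)}k=\nu\log(\gamma gp)+\nu\log\frac{\gamma+\beta}{\gamma(1+\beta)^{1/\nu}}+o(1)=\nu\log(\gamma gp)+\delta(\mu)+o(1),
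$$

by the equality case of (11).

Choose $C_0=I(V;Y_R)-I(V;Y_D)$, which is positive for large $g$ by (5). With this choice, $\Phi_{\mu'}(V)+\mu'C_0$ does not depend on $\mu'$. Hence $R_{UB}(C_0)\ge\Phi_\mu(V)+\mu C_0$. Together with (19), this gives

$$
R_{UB}(C_0)-R_H(C_0)\ge k\delta(\mu)-o(1).
$$

Maximizing over $\mu$ proves (c).

The bound of [9, Proposition 1] is the maximum of $I(X;Y_D,V)-I(V;X|Y_R)$ subject to $I(V;Y_R)-I(V;Y_D)\le C_0$. The same $V$ is feasible there, and by (7) it has the same value. This proves the remark after Theorem 5.

**(d)** Let $C_1$ be the capacity of the scalar channel in Theorem 4 with unit power. By that theorem, some $c_1>0$ satisfies

$$
\delta_0:=C_1(c_1)-C_1(0)-\tfrac12c_1>0 .
$$

Take $k$ parallel copies of this channel, with $P=k$ and $C_0=kc_1$. Using the copies separately gives $C(C_0)\ge kC_1(c_1)$. Theorem 4 gives $R_H(C_0)\le kC_1(0)+kc_1/2$. The difference is at least $\delta_0k$. ∎
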